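\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\from}{\colon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
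\newcommand{\wt}{\widetilde}

\title[Separating cosets up to conjugacy]{Separating Cosets up to Conjugacy: A Hasse Principle for Hyperbolic $3$-Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{coset product} in a group is a product of finitely many cosets of finitely generated subgroups. Let $M = \H^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume. We prove that if no element of a coset product $A \subset \Gamma$ is conjugate to an element of a coset product $B \subset \Gamma$, then the same is true in some finite quotient of $\Gamma$. Futer, Hamilton, and Hoffman established this for certain pairs of cosets of abelian subgroups. We then determine which compact orientable surfaces with boundary satisfy a Hasse principle for maps to $M$, when the boundary curves are constrained to lie in coset products: these are exactly the disk and the annulus. The separation theorem also holds for relatively quasiconvex coset products in every virtually compact special, toral relatively hyperbolic group. It yields a form of Scott's embedding criterion that controls all elevations of a map at once, and a relative form of Agol's virtual specialness theorem.
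\end{abstract}

\maketitle

\section{Introduction}

An equation that can be solved in a group $G$ can be solved in every finite quotient of $G$. When the converse holds, finite quotients certify that a solution does not exist. Mal'cev observed that in a finitely presented group this gives an algorithm: one searches at the same time for a solution and for a finite quotient that has none. Dehn's word and conjugacy problems are the classical examples. This paper concerns the conjugacy equation $x^{-1}ux = v$ when neither $u$ nor $v$ is given, and each is only required to lie in a prescribed coset or product of cosets.

\begin{dfn}
Let $G$ be a group. For $A \subset G$, write $A^G$ for the union of the conjugates of $A$.
\begin{enumerate}[\:\:$(1)$]
\item A subset $A$ is \emph{separable} if it is closed in the profinite topology on $G$. It is \emph{conjugacy distinguished} if $A^G$ is separable.
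\item A \emph{coset product} is a subset of the form $H_1 g_1 H_2 g_2 \cdots H_k g_k$, where $k \geq 1$, each $g_i \in G$, and each $H_i$ is a finitely generated (possibly trivial) subgroup.
\item Subsets $A$ and $B$ are \emph{conjugacy separated} if there is a homomorphism $\varphi \from G \to F$ to a finite group such that $\varphi(A)^F \cap \varphi(B) = \emptyset$.
\end{enumerate}
\end{dfn}

Single elements, finitely generated subgroups, their cosets, and their double cosets are all coset products. The class is closed under products, inverses, and translation on either side.

Membership in a coset product is well understood. Finitely generated subgroups are separable in free groups by Hall \cite{Hall}, in surface groups by Scott \cite{Scott}, and in hyperbolic $3$-manifold groups by Agol \cite{Agol} and Wise \cite{Wise}. Ribes and Zalesskii proved that all coset products in a free group are separable \cite{RZ}. Minasyan extended this to quasiconvex subgroups of many hyperbolic groups \cite{Min06}, and Minasyan and Mineh proved it for all finitely generated Kleinian groups \cite{MM}.

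Equations in which an unknown is repeated are more delicate. Coulbois and Kh\'elif found an equation over a free group that has a solution in every finite quotient, but none in the group \cite{CK}. For the conjugacy equation in a hyperbolic $3$-manifold group, the following pairs $A, B$ were known to be conjugacy separated whenever $A^G \cap B = \emptyset$:
\begin{itemize}
\item two elements (see Minasyan \cite{Min12} and Hamilton, Wilton, and Zalesskii \cite{HWZ});
\item a finitely generated subgroup and an element (Chagas and Zalesskii \cite{CZ});
\item a coset of a maximal parabolic subgroup, and a maximal parabolic subgroup belonging to a different cusp (Futer, Hamilton, and Hoffman \cite[Theorem 1.4]{FHH1});
\item a coset of an abelian subgroup and an element \cite[Theorem 1.1]{FHH2};
\item a coset of a loxodromic subgroup and a maximal parabolic subgroup \cite[Theorem 1.2]{FHH2}.
\end{itemize}
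The last three results are the closest to ours. They are proved using Dehn filling and traces in $\mathrm{SL}(2,\C)$, and the arguments depend on the subgroups being abelian.

\subsection{Main results}
All $3$-manifolds below are orientable. Our first theorem removes the restrictions on both $A$ and $B$.

\begin{thm}\label{Thm:Main}
Let $M = \H^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume, and let $A, B \subset \Gamma$ be coset products. If no element of $A$ is conjugate to an element of $B$, then $A$ and $B$ are conjugacy separated.
\end{thm}

This contains each of the five results listed above. In the language of \cite{FHH2}, it shows that every coset product is conjugacy distinguished from the class of all finitely generated subgroups. It also gives an algorithm to decide whether two coset products contain conjugate elements.

Theorem~\ref{Thm:Main} has a topological meaning when $B$ is a subgroup. Recall that an \emph{elevation} of a map $f \from Y \to M$ to a cover $M' \to M$ is the natural map to $M'$ from a component of the fiber product $Y \times_M M'$.

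\begin{thm}\label{Thm:Elevations}
Let $M = \H^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume, let $K \leq \Gamma$ be finitely generated, and let $M_K = \H^3/K$. Let $f \from Y \to M$ be a map from a finite connected complex. If every elevation of $f$ to $M_K$ is injective, then $M_K \to M$ factors through a finite cover $M' \to M$ such that every elevation of $f$ to $M'$ is an embedding.
\end{thm}

Scott's criterion \cite{Scott} embeds a given compact subset of $M_K$ in a finite cover. By contrast, $f$ typically has infinitely many elevations to $M_K$, and they need not be compact. The cover $M'$ is in general irregular, so control of one elevation says nothing about the others.

Next, we show that Theorem~\ref{Thm:Main} is as far as one can go. Let $\Sigma$ be a compact, connected, orientable surface of genus $g$ with $b \geq 1$ boundary components. Given coset products $A_1, \ldots, A_b \subset \Gamma$, consider the equation
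\begin{equation}\label{Eqn:Surface}
[y_1,z_1] \cdots [y_g,z_g] \, (x_1^{-1} u_1 x_1) \cdots (x_b^{-1} u_b x_b) = 1, \qquad u_j \in A_j,
\end{equation}
where the unknowns $y_i, z_i, x_j$ are unconstrained. It has a solution exactly when there is a map $\Sigma \to M$ whose $j$-th boundary curve is freely homotopic to an element of $A_j$.

\begin{dfn}
The surface $\Sigma$ satisfies the \emph{Hasse principle} in $\Gamma$ if, for all coset products $A_1, \ldots, A_b$, equation \eqref{Eqn:Surface} has a solution in $\Gamma$ whenever it has a solution in every finite quotient of $\Gamma$.
\end{dfn}

\begin{thm}\label{Thm:Hasse}
Let $M = \H^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume, and let $\Sigma$ be a compact, connected, orientable surface with nonempty boundary. Then $\Sigma$ satisfies the Hasse principle in $\Gamma$ if and only if $\chi(\Sigma) \geq 0$. When $\chi(\Sigma) < 0$, the principle already fails for cosets of cyclic subgroups.
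\end{thm}

The case of the disk is the theorem of Minasyan and Mineh. For the annulus, we also prove an approximation statement: the solutions in $\Gamma$ are dense among the solutions in the profinite completion. See Corollary~\ref{Cor:Dense}.

Theorem~\ref{Thm:Main} is deduced from a result about a much larger class of groups. A group is \emph{toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups. It is \emph{virtually compact special} if some finite-index subgroup is the fundamental group of a compact special cube complex. We call a subgroup \emph{quasiconvex} if it is finitely generated and relatively quasiconvex, and we call a coset product quasiconvex if each $H_i$ is quasiconvex.

\begin{thm}\label{Thm:General}
Let $G$ be a toral relatively hyperbolic group that is virtually compact special, and let $A, B \subset G$ be quasiconvex coset products. If no element of $A$ is conjugate to an element of $B$, then $A$ and $B$ are conjugacy separated.
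\end{thm}

By \cite{Agol, Wise}, the hypotheses on $G$ hold for all torsion-free cubulated hyperbolic groups, for limit groups, and for the groups $\Gamma$ above. One consequence is that Agol's theorem holds relative to a quasiconvex subgroup.

\begin{cor}\label{Cor:Special}
Let $X$ be a compact nonpositively curved cube complex with $\pi_1 X$ hyperbolic, and let $X_K \to X$ be the cover corresponding to a quasiconvex subgroup $K$. Then $X_K$ is special if and only if $X_K \to X$ factors through a special finite cover of $X$.
\end{cor}

The case $K = \{1\}$ is Agol's theorem \cite{Agol}, which is used in the proof. We do not treat groups with torsion or non-orientable surfaces.

\subsection{Proof strategy}
In a free group, two cyclically reduced words are conjugate only if they have a common cyclic permutation. We prove an analogue of this fact in the profinite completion $\wh G$. Suppose that $x^{-1}ux = v$, where $u$ and $v$ lie in the closures of $A$ and $B$. A cyclic permutation of $u$ lies in the closure of another coset product contained in $A^G$, and similarly for $v$. If we can make the two permutations equal, then the conjugator disappears, and the theorem of Minasyan and Mineh provides a solution in $G$.

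The difficulty is that $x$ is an arbitrary element of $\wh G$, which occurs twice in the equation. We remove it in three steps. First, a homological argument finds a hyperplane that is crossed by both $u$ and $v$. After cyclic permutation, $x$ lies in the closure of the hyperplane subgroup. Second, we approximate the two occurrences of $x$ \emph{independently} by elements of that subgroup. This produces a quadrilateral in $G$, and because the quadrilateral is thin, a further cyclic permutation moves $x$ into the closure of a peripheral subgroup. Third, a similar argument makes $x$ commute with $u$.

Section~\ref{Sec:Geometry} contains the facts about quadrilaterals. Section~\ref{Sec:Algebra} reviews the separability results that we need and constructs the hyperplane. The use of hyperplanes to study elements of $\wh G$ is in the spirit of the work of Wilton and Zalesskii on profinite trees \cite{WZ}, and Lemma~\ref{Lem:Artin} adapts a classical argument of Gasch\"utz about relation modules. Section~\ref{Sec:Proofs} proves the main results. The counterexamples in Theorem~\ref{Thm:Hasse} come from another classical fact, the Galois invariance of the Frobenius character formula.

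\section{Coarse geometry, trails, and thin quadrilaterals}\label{Sec:Geometry}

In this section and the next, $G$ is a group as in Theorem~\ref{Thm:General}, and $\PP$ is its finite collection of peripheral subgroups. If $G$ is hyperbolic, we may take $\PP$ to consist of the trivial subgroup.

\subsection{Coarse geometry}
Fix a sufficiently large finite symmetric generating set $S$ of $G$. The \emph{relative Cayley graph} is the Cayley graph of $G$ with respect to $S$ together with all nontrivial elements of the subgroups in $\PP$. Throughout, \emph{geodesics} are taken in the relative Cayley graph, while \emph{distances} between vertices are measured in the word metric given by $S$. In particular, balls are finite.

A subgroup $H$ is relatively quasiconvex if there is a constant $\kappa$ such that every vertex of every geodesic between elements of $H$ is within distance $\kappa$ of $H$. Peripheral subgroups are quasiconvex, as are conjugates and finite-index subgroups of quasiconvex subgroups. So are finitely generated undistorted subgroups. See Hruska \cite{Hruska} for these facts.

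\begin{thm}[Osin; {\cite[Theorem 3.26]{Osin1} and \cite[Proposition 3.2]{Osin2}}]\label{Thm:Osin}
There is a constant $\nu$ with the following properties.
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:Thin} In a geodesic triangle, every vertex on one side is within distance $\nu$ of a vertex on one of the other two sides.
\item\label{Itm:Isolated} Suppose that one side of a geodesic quadrilateral is an edge labeled by an element of $P \in \PP$, and that its endpoints are the only vertices of the quadrilateral in their coset of $P$. Then these endpoints are within distance $\nu$ of each other.
\end{enumerate}
\end{thm}

By drawing diagonals, we see that every vertex on one side of a geodesic $m$-gon is within distance $(m-2)\nu$ of a vertex on another side.

\subsection{Trails}
Let $A = H_1 g_1 \cdots H_k g_k$ be a coset product. We always regard $A$ as coming with this expression, and we regard an element $u \in A$ as coming with a \emph{factorization} $u = h_1 g_1 \cdots h_k g_k$, where $h_i \in H_i$. The \emph{trail} of $u$ is the set
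\[
T(u) = \bigcup_{i=1}^k p_i H_i, \qquad \text{where } p_i = h_1 g_1 \cdots h_{i-1} g_{i-1}.
\]

\begin{lem}\label{Lem:Trail}
Let $A$ be a quasiconvex coset product. There is a constant $C$ such that, for every $u \in A$, every vertex of a geodesic from $1$ to $u$ is within distance $C$ of $T(u)$.
\end{lem}

\begin{proof}
Join the successive points $1 = p_1, \, p_1h_1, \, p_2, \, p_2h_2, \ldots, p_kh_k, \, u$ by geodesics. For the side leaving $p_ih_i$, use a translate of a fixed geodesic from $1$ to $g_i$. That side stays within a bounded distance of $p_ih_i \in T(u)$. The side from $p_i$ to $p_ih_i$ stays within a bounded distance of $p_iH_i$, by quasiconvexity. A geodesic from $1$ to $u$ completes a $(2k+1)$-gon, so each of its vertices is within $(2k-1)\nu$ of one of these sides.
\end{proof}

The next lemma concerns a conjugacy equation in which the two occurrences of the conjugator are allowed to differ.

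\begin{lem}\label{Lem:Quad}
For every quasiconvex subgroup $W$ there is a finite set $E \subset G$ with the following property. For all quasiconvex coset products $A$ and $B$, there is a finite set $D \subset G$ such that, whenever
\[
u w' = w v, \qquad w, w' \in W, \quad u \in A \setminus WEW, \quad v \in B,
\]
the following hold.
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:QuadGeneral} We have $w \in T(u) \, DPD \, T(v)^{-1}$ for some $P \in \PP$.
\item\label{Itm:QuadPeripheral} If $W \in \PP$, then $E = \{1\}$ and $w \in T(u) \, D \, T(v)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a geodesic quadrilateral whose sides are $\sigma$ from $1$ to $w$, $\sigma'$ from $u$ to $uw'$, $\alpha$ from $1$ to $u$, and $\beta$ from $w$ to $wv = uw'$. By Lemma~\ref{Lem:Trail}, there is a constant $C$, depending only on $A$ and $B$, such that the vertices of $\alpha$ are within $C$ of $T(u)$ and the vertices of $\beta$ are within $C$ of $wT(v)$. Let $D$ be the ball of radius $2C + 2\nu + 1$ about $1$.

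\medskip
\noindent
\emph{Case 1:} $W \notin \PP$.
\medskip

Let $\kappa$ be a quasiconvexity constant for $W$, and let $E$ be the ball of radius $2\kappa + 2\nu$ about $1$. Since $u \notin WEW$, the cosets $W$ and $uW$ are at distance greater than $2\kappa + 2\nu$. Hence no vertex of $\sigma$ is within $2\nu$ of a vertex of $\sigma'$. It follows that every vertex of $\sigma$ is within $2\nu$ of a vertex of $\alpha$ or $\beta$.

Let $y$ be the last vertex of $\sigma$ that is within $2\nu$ of a vertex of $\alpha$. Let $y'$ be the next vertex of $\sigma$, or set $y' = y$ if $y = w$. Then $y'$ is within $2\nu$ of a vertex of $\beta$. We may therefore write $y = p d_1$ and $y' = w q d_2$, where $p \in T(u)$, $q \in T(v)$, and $d_1, d_2$ have length at most $C + 2\nu$. Thus
\begin{equation}\label{Eqn:Bridge}
w = p \, d_1 \, (y^{-1}y') \, d_2^{-1} \, q^{-1}.
\end{equation}
Since $y^{-1}y'$ lies in $S$ or in some $P \in \PP$, this proves \eqref{Itm:QuadGeneral}.

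\medskip
\noindent
\emph{Case 2:} $W \in \PP$.
\medskip

Set $E = \{1\}$, so that $u \notin W$. Let $y$ and $y'$ be the last vertices of $\alpha$ and $\beta$, respectively, that lie in $W$. If $y \neq y'$, join them by an edge labeled by an element of $W$. This edge forms a geodesic quadrilateral with $\sigma'$ and the remaining parts of $\alpha$ and $\beta$. The side $\sigma'$ has at most two vertices, which lie in $uW \neq W$. Thus $y$ and $y'$ are the only vertices of the quadrilateral in $W$, and Theorem~\ref{Thm:Osin}\eqref{Itm:Isolated} shows that they are within distance $\nu$. Now \eqref{Eqn:Bridge} holds with $d_1, d_2$ of length at most $C$. This proves \eqref{Itm:QuadPeripheral}, which implies \eqref{Itm:QuadGeneral}.
\end{proof}

\section{Algebraic preliminaries}\label{Sec:Algebra}

We write $\wh G$ for the profinite completion of $G$, and $\ov A$ for the closure in $\wh G$ of a subset $A \subset G$. Homomorphisms are extended continuously to completions without change of notation. The letter $N$ always denotes a finite-index normal subgroup of $G$. We will often use two consequences of compactness: $\ov{AB} = \ov A \, \ov B$, and every closed set $Z \subset \wh G$ equals $\bigcap_N Z \ov N$.

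\begin{thm}\label{Thm:Known}
Let $G$ be as in Theorem~\ref{Thm:General}.
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:Products} Every quasiconvex coset product $A$ is separable. In particular, $G$ embeds in $\wh G$, and $\ov A \cap G = A$.
\item\label{Itm:TorsionFree} The group $\wh G$ is torsion-free.
\item\label{Itm:Salvetti} Some finite-index subgroup $G_0 \leq G$ is the fundamental group of a compact cube complex $X$ that admits a local isometry to the Salvetti complex of a finitely generated right-angled Artin group $R$. The induced map $\wh{G}_0 \to \wh R$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Quasiconvex subgroups of $G$ are separable by Chesebro, DeBlois, and Wilton \cite[Section 5]{CDW}. Minasyan and Mineh \cite[Theorem 1.8]{MM} show that products of quasiconvex subgroups are then separable, provided that products of finitely generated subgroups are separable in each peripheral subgroup. This condition is automatic for finitely generated abelian groups. Every quasiconvex coset product is a translate of a product of quasiconvex subgroups, so \eqref{Itm:Products} follows. Statement \eqref{Itm:TorsionFree} is \cite[Proposition 3.2]{WZ}. Statement \eqref{Itm:Salvetti} is due to Haglund and Wise \cite{HW}, who show that $G_0$ is a retract of a finite-index subgroup of $R$.
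\end{proof}

Factorizations of elements of $\ov A$ are defined as before, with $h_i \in \ov{H}_i$. Separability has the following standard consequence.

\begin{lem}\label{Lem:Approx}
Let $H_1g_1 \cdots H_kg_k$ be a quasiconvex coset product, and suppose that $h_1g_1 \cdots h_kg_k = 1$, where $h_i \in \ov H_i$. For every $N$, there are elements $h_i' \in H_i \cap h_i \ov N$ such that $h_1'g_1 \cdots h_k'g_k = 1$.
\end{lem}

\begin{proof}
Choose $a_i \in H_i \cap h_i \ov N$. Since $\ov N$ is open, $h_i$ lies in the closure of $a_i(H_i \cap N)$. Hence $1$ lies in the closure of the quasiconvex coset product
\[
a_1(H_1 \cap N) g_1 \cdots a_k (H_k \cap N) g_k.
\]
By Theorem~\ref{Thm:Known}\eqref{Itm:Products}, it lies in the product itself.
\end{proof}

Our next goal is to show that every nontrivial element of $\wh G$ crosses a hyperplane. A \emph{cocycle} from a group to one of its modules is a map $\delta$ satisfying $\delta(ab) = \delta(a) + a\delta(b)$. If the module is finite, then $\delta$ is one coordinate of a homomorphism to a finite semidirect product, so it extends continuously to the profinite completion. For a co-oriented hyperplane $Y$ in a cube complex $Z$, let $\phi_Y \from \pi_1 Z \to \Z$ denote the algebraic intersection number with $Y$.

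\begin{lem}\label{Lem:Artin}
Let $R$ be a finitely generated right-angled Artin group, and let $w \in \wh R$ be nontrivial. There are a finite cover $Z$ of the Salvetti complex, a hyperplane $Y$ in $Z$, and an integer $n \geq 1$, such that $w^n \in \ov{\pi_1 Z}$ and $\phi_Y(w^n) \neq 0$ in $\wh \Z$.
\end{lem}

\begin{proof}
Let $s_1, \ldots, s_r$ be the standard generators. Let $\rho_i$ be the endomorphism of $R$ that fixes $s_1, \ldots, s_i$ and kills the remaining generators. Choose $i$ such that $\rho_i(w) \neq 1$ and $\rho_{i-1}(w) = 1$, and set $s = s_i$. Choose a finite quotient $\pi_0$ of $R$ in which $\rho_i(w)$ survives, and define
\[
\pi = (\pi_0 \circ \rho_i) \times (\pi_0 \circ \rho_{i-1}), \qquad Q = \pi(R).
\]
Let $Q' \leq Q$ be generated by the images of the generators other than $s$. Let $L \leq Q'$ be generated by the images of those that commute with $s$.

The element $c = \pi(w)$ has order $n > 1$ and has trivial second coordinate. Every element of $Q'$ has two equal coordinates. Hence no nontrivial power of $c$ is conjugate into $Q'$, and $\langle c \rangle$ acts freely on both $Q/Q'$ and $Q/L$.

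Let $Z$ be the cover corresponding to $\ker \pi$. Its vertex set is $Q$, and its hyperplanes dual to $s$-edges correspond to the cosets in $Q/L$. Counting signed crossings with these hyperplanes modulo $n$ defines a cocycle
\[
\theta \from R \to (\Z/n)[Q/L], \qquad \theta(s) = L, \qquad \theta(s_j) = 0 \ \text{ for } j \neq i.
\]
On $\ker \pi$, the coefficients of $\theta$ are the reductions of the corresponding homomorphisms $\phi_Y$. So it suffices to prove that $\theta(w^n) \neq 0$.

Define an equivariant linear map $\partial \from (\Z/n)[Q/L] \to (\Z/n)[Q/Q']$ by
\[
\partial(qL) = q\pi(s)Q' - qQ'.
\]
This is well defined because $L \leq Q'$ commutes with $\pi(s)$. We have $\partial\theta(a) = \pi(a)Q' - Q'$ for all $a$, since the two sides are cocycles that agree on the generators.

Suppose that $\theta(w^n) = (1 + c + \cdots + c^{n-1})\theta(w)$ vanishes. As $\langle c \rangle$ acts freely on $Q/L$, we can write $\theta(w) = (c-1)\xi$. Applying $\partial$ gives $(c-1)(Q' - \partial\xi) = 0$. Thus the coefficients of $Q' - \partial\xi$ are constant along the orbits of $\langle c \rangle$. Every orbit has size $n$, so these coefficients sum to $0$ in $\Z/n$. But the coefficients of $\partial\xi$ sum to $0$, so those of $Q' - \partial\xi$ sum to $1$. This is a contradiction.
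\end{proof}

We now transfer this lemma to $G$, in a form that no longer mentions cube complexes.

\begin{prop}\label{Prop:Wall}
Let $u \in \wh G$ be nontrivial. There are a finite-index subgroup $G_1 \leq G$, a quasiconvex subgroup $W \leq G_1$, and a cocycle $\delta \from G \to \Z[G/W]$ with the following properties. Let $\phi \from G_1 \to \Z$ be the homomorphism sending $g$ to the sum of the coefficients of $\delta(g)$ over $G_1/W$. Then:
\begin{enumerate}[\:\:$(1)$]
\item $\phi(W) = 0$;
\item for some $n \geq 1$, we have $u^n \in \ov G_1$ and $\phi(u^n) \neq 0$ in $\wh\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_0 = \pi_1X \leq R$ be as in Theorem~\ref{Thm:Known}. Some positive power $w$ of $u$ lies in $\wh G_0$. This power is nontrivial, and remains so in $\wh R$. Apply Lemma~\ref{Lem:Artin} to $w$, obtaining a cover $Z$ and a hyperplane $Y$. Let $G_1 = G_0 \cap \pi_1Z$, and let $X_1$ be the corresponding finite cover of $X$. There is a local isometry $X_1 \to Z$, under which the preimage of $Y$ is a finite union of embedded, co-oriented hyperplanes. The sum of their intersection homomorphisms is the restriction of $\phi_Y$. Hence one of them, say $Y_1$, satisfies $\phi_{Y_1}(u^n) \neq 0$ for some power $u^n \in \ov G_1$.

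Let $W = \pi_1Y_1$. This group acts cocompactly on a convex subspace of $\wt X$. It is therefore finitely generated and undistorted, hence quasiconvex. Since $Y_1$ is embedded and two-sided, $\phi_{Y_1}(W) = 0$.

The lifts of $Y_1$ to $\wt X$ are indexed by $G_1/W$. Fix a vertex $o \in \wt X$. Counting the signed crossings of a path from $o$ to $go$ with these lifts defines a cocycle $\delta_1 \from G_1 \to \Z[G_1/W]$, whose coefficients sum to $\phi_{Y_1}$. As $G_1$ has finite index, the module $\Z[G/W]$ is coinduced from $\Z[G_1/W]$. By Shapiro's lemma, there is a cocycle $\delta \from G \to \Z[G/W]$ whose restriction to $G_1$, followed by projection to $\Z[G_1/W]$, differs from $\delta_1$ by a coboundary. The values of a coboundary have coefficient sum zero, so $\phi = \phi_{Y_1}$.
\end{proof}

\section{Proof of the Main Results}\label{Sec:Proofs}

We begin with Theorem~\ref{Thm:General}. Suppose that $A^G \cap B = \emptyset$, but that $A$ and $B$ are not conjugacy separated. Then for every $N$, the closed set
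\[
\{ (u,v,x) \in \ov A \times \ov B \times \wh G \mid x^{-1}uxv^{-1} \in \ov N \}
\]
is nonempty. By compactness, these sets have a common point. We will show that no such point exists.

\begin{notation}\label{Not:Phantom}
A \emph{phantom solution} consists of quasiconvex coset products $A, B$ with $A^G \cap B = \emptyset$, together with elements
\[
u \in \ov A, \quad v \in \ov B, \quad x \in \wh G \qquad \text{such that} \qquad x^{-1}ux = v.
\]
We denote it by $(u,v,x)$, and we fix factorizations of $u$ and $v$. If $u = h_1g_1 \cdots h_kg_k$ and $p_i = h_1g_1 \cdots h_{i-1}g_{i-1}$, define
\[
\NN(u) = \ov{\langle u \rangle} \cdot \bigcup_{i=1}^k p_i \ov H_i.
\]
This is a compact subset of $\wh G$, invariant under left multiplication by $u$. It plays the role of an axis for $u$. The set $\NN(v)$ is defined in the same way.
\end{notation}

The second part of the following lemma is the operation of cyclic permutation.

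\begin{lem}\label{Lem:Rotate}
Let $(u,v,x)$ be a phantom solution.
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:Distinct} We have $u \neq v$. In particular, $u \neq 1$ and $x$ does not commute with $u$.
\item\label{Itm:Rotate} If $p \in \NN(u)G$ and $q \in \NN(v)G$, then $(p^{-1}up, \, q^{-1}vq, \, p^{-1}xq)$ is a phantom solution for some pair of quasiconvex coset products.
\end{enumerate}
\end{lem}

\begin{proof}
If $u = v$, then $1 \in \ov{AB^{-1}}$. By Theorem~\ref{Thm:Known}\eqref{Itm:Products}, we get $1 \in AB^{-1}$, so $A$ meets $B$. This contradiction proves \eqref{Itm:Distinct}.

For \eqref{Itm:Rotate}, write $p = z p_i h d$, where $z \in \ov{\langle u \rangle}$, $h \in \ov H_i$, and $d \in G$. Then
\[
p^{-1}up = d^{-1} \, (h^{-1}h_i) g_i \, h_{i+1}g_{i+1} \cdots h_kg_k \, h_1g_1 \cdots h_{i-1}g_{i-1} \, h \, d.
\]
This lies in the closure of the quasiconvex coset product
\[
A' = d^{-1} \, H_ig_i \cdots H_kg_k \, H_1g_1 \cdots H_{i-1}g_{i-1} \, H_i \, d.
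\]
Moving the last factor of $H_i$ to the front shows that every element of $A'$ is conjugate to an element of $A$. Likewise, $q^{-1}vq \in \ov{B'}$ for a quasiconvex coset product $B' \subset B^G$. Hence $(A')^G \cap B' = \emptyset$, and the conjugacy equation is immediate.
\end{proof}

The next proposition gives the first constraint on the conjugator.

\begin{prop}\label{Prop:IntoWall}
If a phantom solution exists, then there are a quasiconvex subgroup $W$ and a phantom solution $(u,v,x)$ such that $x \in \ov W$ and no positive power of $u$ lies in $\ov W$.
\end{prop}

\begin{proof}
Start with any phantom solution $(u,v,x)$. Since $u \neq 1$, Proposition~\ref{Prop:Wall} provides $G_1$, $W$, $\delta$, $\phi$, and $n$. Fix an integer $m$ such that $\phi(u^n) \not\equiv 0 \pmod m$.

Choose a finite symmetric generating set for each subgroup appearing in $A$ or $B$. Let $D \subset G$ be a finite set whose image in $G/W$ contains the support of $\delta(g)$ whenever $g$ is one of these generators, or one of the constants appearing in $A$ or $B$.

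\begin{claim}\label{Claim:Meet}
For every $N \leq G_1$, the three compact sets
\[
\ov G_1, \qquad \NN(u) D \, \ov W \, \ov N, \qquad x \NN(v) D \, \ov W \, \ov N
\]
have a common point.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim:Meet}]
Let $\Omega = G/WN = \wh G/\ov W\,\ov N$, a finite set. Pushing $\delta$ forward and extending continuously gives a cocycle $\delta_N \from \wh G \to (\Z/m)[\Omega]$.

If $h \in H_i$, then writing $h$ as a word in the generators shows that $\delta_N(h)$ is supported in the image of $H_iD$. By continuity, the same is true for $h \in \ov H_i$. The cocycle identity gives
\[
\delta_N(u^n) = \sum_{j=0}^{n-1} u^j \sum_{i=1}^k \big( p_i \, \delta_N(h_i) + p_ih_i \, \delta_N(g_i) \big),
\]
so $\delta_N(u^n)$ is supported in the image of $\NN(u)D$. Similarly, $x\delta_N(v^n)$ is supported in the image of $x\NN(v)D$. Both images are invariant under $u$, because $ux = xv$.

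Applying $\delta_N$ to the equation $u^nx = xv^n$ gives
\begin{equation}\label{Eqn:Homologous}
\delta_N(u^n) - x\,\delta_N(v^n) = (1 - u^n)\,\delta_N(x).
\end{equation}
The subset $G_1/WN \subset \Omega$ is invariant under $u^n$, and the coefficients of $\delta_N(u^n)$ over this subset sum to $\phi(u^n) \not\equiv 0 \pmod m$. Hence there is an orbit $O \subset G_1/WN$ of $\langle u^n \rangle$ over which the coefficients of $\delta_N(u^n)$ have nonzero sum. The coefficients of the right side of \eqref{Eqn:Homologous} sum to zero over every orbit. So those of $x\delta_N(v^n)$ also have nonzero sum over $O$. Thus both $\NN(u)D$ and $x\NN(v)D$ have images meeting $O$. By invariance, both images contain $O$, which proves the claim.
\end{proof}

By compactness, the sets $\ov G_1$, $\NN(u)D\ov W$, and $x\NN(v)D\ov W$ have a common point. Write this point as $pw_1 = xqw_2$, where $p \in \NN(u)D$, $q \in \NN(v)D$, and $w_1, w_2 \in \ov W$. Then $p \in \ov G_1$ and $p^{-1}xq \in \ov W$. By Lemma~\ref{Lem:Rotate}, the triple $(p^{-1}up, q^{-1}vq, p^{-1}xq)$ is a phantom solution.

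Finally, suppose that $(p^{-1}up)^j \in \ov W$ for some $j \geq 1$. Then
\[
0 = \phi(p^{-1}u^{nj}p) = j\,\phi(u^n),
\]
which is impossible because $\wh\Z$ is torsion-free.
\end{proof}

Once the conjugator lies in the closure of a quasiconvex subgroup, the geometry of Section~\ref{Sec:Geometry} becomes available.

\begin{prop}\label{Prop:Limit}
Let $W$ be a quasiconvex subgroup, and let $E$ be the finite set given by Lemma~\ref{Lem:Quad}. Let $(u,v,x)$ be a phantom solution such that $x \in \ov W$ and $u^n \notin \ov W E \ov W$ for some $n \geq 1$. Then there is a phantom solution whose conjugator lies in $\ov P$ for some $P \in \PP$. If $W \in \PP$, there is one whose conjugator is trivial.
\end{prop}

\begin{proof}
Let $D$ be the finite set given by Lemma~\ref{Lem:Quad} for the coset products $A^n$ and $B^n$, the $n$-fold products of $A$ and $B$. Set $Z = D$ if $W \in \PP$, and $Z = \bigcup_{P \in \PP} DPD$ otherwise.

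Let $N$ be small enough that $u^n\ov N$ is disjoint from the closed set $\ov W E \ov W$. Repeating the factorizations of $u$ and $v$ gives factorizations of $u^n$ and $v^n$. The identity $x^{-1} u^n x v^{-n} = 1$ is then a factorization of $1$ in the closure of the quasiconvex coset product $W A^n W (B^n)^{-1}$. By Lemma~\ref{Lem:Approx}, there are
\[
w, w' \in W, \quad u' \in A^n, \quad v' \in B^n \qquad \text{with} \qquad u'w' = wv',
\]
such that $w, w' \in x\ov N$ and the factorizations of $u', v'$ agree with those of $u^n, v^n$ modulo $\ov N$, term by term. It follows that
\[
u' \notin WEW, \qquad T(u') \subset \NN(u)\ov N, \qquad T(v') \subset \NN(v)\ov N.
\]
Lemma~\ref{Lem:Quad} gives $w \in T(u')\,Z\,T(v')^{-1}$, and hence $x \in \NN(u)\,\ov Z\,\NN(v)^{-1}\,\ov N$.

The compact set $\NN(u)\ov Z\NN(v)^{-1}$ does not depend on $N$, so it contains $x$. Thus $x = pzq^{-1}$, where $p \in \NN(u)G$, $q \in \NN(v)G$, and $z \in \ov P$ for some $P \in \PP$. If $W \in \PP$, we may take $z = 1$. Now apply Lemma~\ref{Lem:Rotate}\eqref{Itm:Rotate}.
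\end{proof}

\begin{named}{Theorem~\ref{Thm:General}}
Let $G$ be a toral relatively hyperbolic group that is virtually compact special, and let $A, B \subset G$ be quasiconvex coset products. If no element of $A$ is conjugate to an element of $B$, then $A$ and $B$ are conjugacy separated.
\end{named}

\begin{proof}
Suppose not, so that a phantom solution exists. Take $W$ and $(u,v,x)$ as in Proposition~\ref{Prop:IntoWall}, and let $E$ be the finite set associated to $W$ by Lemma~\ref{Lem:Quad}. Since $W$ is separable, there is an $N$ such that $WN \cap E \subset W$. Choose $n \geq 1$ with $u^n \in \ov N$. If $u^n \in \ov W e \ov W$ for some $e \in E$, then $e \in WN$. This forces $e \in W$ and $u^n \in \ov W$, contrary to the choice of $u$. Therefore $u^n \notin \ov W E \ov W$.

By Proposition~\ref{Prop:Limit}, there is a phantom solution $(u_1,v_1,x_1)$ with $x_1 \in \ov P$ for some $P \in \PP$. The group $\ov P$ is abelian, so Lemma~\ref{Lem:Rotate}\eqref{Itm:Distinct} shows that $u_1 \notin \ov P$. We may therefore apply Proposition~\ref{Prop:Limit} again, with $W = P$, $E = \{1\}$, and $n = 1$. The result is a phantom solution with trivial conjugator, which contradicts Lemma~\ref{Lem:Rotate}\eqref{Itm:Distinct}.
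\end{proof}

To pass to arbitrary finitely generated subgroups of a $3$-manifold group, it remains to deal with virtual fibers.

\begin{named}{Theorem~\ref{Thm:Main}}
Let $M = \H^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume, and let $A, B \subset \Gamma$ be coset products. If no element of $A$ is conjugate to an element of $B$, then $A$ and $B$ are conjugacy separated.
\end{named}

\begin{proof}
We consider two cases.

\medskip
\noindent
\emph{Case 1:} Every subgroup appearing in $A$ or $B$ is geometrically finite.
\medskip

The group $\Gamma$ is hyperbolic relative to its cusp subgroups, and is virtually compact special \cite{Agol, Wise}. Its geometrically finite subgroups are quasiconvex \cite{Hruska}. So Theorem~\ref{Thm:General} applies.

\medskip
\noindent
\emph{Case 2:} Some subgroup $H$ appearing in $A$ or $B$ is geometrically infinite.
\medskip

By symmetry, assume that $H$ appears in $A$. The tameness theorem and Canary's covering theorem imply that $H$ contains the fiber subgroup of a fibered finite cover of $M$; see \cite[Section 4.1]{AFW}. Hence $H$ contains $J = [\Gamma_0,\Gamma_0]$ for some finite-index normal subgroup $\Gamma_0 \lhd \Gamma$. Since $J$ is normal in $\Gamma$, we have $JA = A$. Therefore the images of $A$ and $B$ in $\Lambda = \Gamma/J$ still contain no conjugate elements. We continue to denote these images by $A$ and $B$.

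The subgroup $\Lambda_0 = \Gamma_0/J$ is finitely generated, abelian, normal, and of finite index in $\Lambda$. Consider the finite unions of sets $Lc$, where $L \leq \Lambda_0$ and $c \in \Lambda$. Such unions are separable. They include all subgroups of $\Lambda$ and all single elements, and they are preserved by products, inverses, and conjugation. Furthermore, the union of the $\Lambda_0$-conjugates of $Lc$ is $LL'c$, where $L'$ is the image of the endomorphism $x \mapsto x^{-1}cxc^{-1}$ of $\Lambda_0$. It follows that $A^\Lambda B^{-1}$ is a union of this type, hence separable. As it does not contain $1$, there is a finite quotient of $\Lambda$ in which its image does not contain $1$. This quotient separates $A$ and $B$ up to conjugacy.
\end{proof}

Applying these theorems to finite-index subgroups gives the approximation statement promised in the introduction.

\begin{cor}\label{Cor:Dense}
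Let $G$, $A$, and $B$ be as in Theorem~\ref{Thm:Main} or Theorem~\ref{Thm:General}, without any assumption on conjugacy. The solutions of $x^{-1}ux = v$ in $A \times B \times G$ are dense in the set of solutions in $\ov A \times \ov B \times \wh G$.
\end{cor}

\begin{proof}
Fix a profinite solution $(u,v,x)$ and a subgroup $N$. After conjugating $B$ by an element of $G \cap x\ov N$, we may assume that $x \in \ov N$. Then $u, v \in a\ov N$ for some $a \in G$. As in the proof of Lemma~\ref{Lem:Approx}, we have $u \in \ov A_0$ and $v \in \ov B_0$, where $A_0 \subset A \cap aN$ and $B_0 \subset B \cap aN$ are obtained by replacing each subgroup $H_i$ by a coset of $H_i \cap N$. Moving all constants to the right exhibits $A_0$ and $B_0$ as coset products in $G' = \langle a \rangle N$.

The group $G'$ and the sets $A_0, B_0$ satisfy the same hypotheses as $G$, $A$, and $B$. Since $u$ and $v$ are conjugate in $\wh{G'}$, there is a solution $(u',v',x') \in A_0 \times B_0 \times G'$. Multiplying $x'$ on the left by a power of $u'$, we arrange that $x' \in N$. This solution agrees with $(u,v,x)$ modulo $\ov N$.
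\end{proof}

We next prove the classification of surfaces.

\begin{proof}[Proof of Theorem~\ref{Thm:Hasse}]
For the disk, the Hasse principle follows from the separability of coset products \cite[Theorem 2.2]{MM}. For the annulus, it is Theorem~\ref{Thm:Main} applied to $A_1$ and $A_2^{-1}$. So assume that $\chi(\Sigma) < 0$, which means that $2g + b - 1 \geq 2$.

Since $\Gamma$ is torsion-free, non-elementary, and relatively hyperbolic, it contains a hyperbolically embedded free subgroup $L$ of rank $2g + b - 1$, by Dahmani, Guirardel, and Osin \cite[Theorem 2.24]{DGO}. Choose a basis $a_1, a_1', \ldots, a_g, a_g', c_1, \ldots, c_{b-1}$ of $L$, and define $c_b$ by
\begin{equation}\label{Eqn:Seed}
[a_1,a_1'] \cdots [a_g,a_g'] \, c_1 \cdots c_b = 1.
\end{equation}
The word $c_b$ is cyclically reduced, involves at least two basis elements, and is not conjugate to its inverse. Hence the homogenized Brooks quasimorphism on $L$, which counts copies of $c_b$ minus copies of $c_b^{-1}$, is positive on $c_b$ and vanishes on $c_1, \ldots, c_{b-1}$. By Hull and Osin \cite[Theorem 1.4]{HO}, every homogeneous quasimorphism on $L$ extends to a quasimorphism on $\Gamma$. Homogenizing and rescaling, we obtain a homogeneous quasimorphism $\psi$ on $\Gamma$ with
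\[
\psi(c_b) = 1, \qquad \psi(c_1) = \cdots = \psi(c_{b-1}) = 0.
\]
Let $\Delta$ be the defect of $\psi$. Choose an integer $t > (2g+b)\Delta$, and define
\[
m = 2t + 1, \qquad A_j = c_j^t \langle c_j^m \rangle \quad \text{for } 1 \leq j \leq b.
\]

First, we check that \eqref{Eqn:Surface} has no solution in $\Gamma$. Suppose there is one, with $u_j = c_j^{k_j}$. The function $\psi$ is invariant under conjugation, and its absolute value is at most $\Delta$ on commutators. Applying $\psi$ to the equation gives $|k_b| \leq (2g+b)\Delta < t$. But $k_b \equiv t \pmod{2t+1}$, so $|k_b| \geq t$. This is a contradiction.

Now let $\varphi \from \Gamma \to F$ be a finite quotient. For fixed $q_1, \ldots, q_b \in F$, the number of solutions $(y_i, z_i, x_j)$ of \eqref{Eqn:Surface} in $F$ with $u_j = q_j$ is given by the Frobenius formula \cite[Appendix A]{LZ}:
\[
|F|^{2g+b-1} \sum_{\chi} \frac{\chi(q_1) \cdots \chi(q_b)}{\chi(1)^{2g+b-2}},
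\]
where $\chi$ runs over the irreducible complex characters of $F$. For $q_j = \varphi(c_j)$, this integer is positive by \eqref{Eqn:Seed}. Since $t$ is coprime to $m$, there is an integer $k \equiv t \pmod m$ that is coprime to $|F|$. The Galois automorphism that raises $|F|$-th roots of unity to the $k$-th power sends $\chi(q)$ to $\chi(q^k)$, and fixes every integer. So the number of solutions is unchanged when each $q_j$ is replaced by $q_j^k \in \varphi(A_j)$. Thus \eqref{Eqn:Surface} has a solution in $F$.
\end{proof}

We finish with the two applications to covering spaces. Both rest on the same observation. Suppose that a subgroup $K$ is conjugacy separated from each of finitely many sets $A_1, \ldots, A_r$, and let $\varphi$ be the product of the corresponding homomorphisms. Then $K' = \varphi^{-1}(\varphi(K))$ is a finite-index subgroup that contains $K$ and is disjoint from every conjugate of every $A_i$.

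\begin{proof}[Proof of Theorem~\ref{Thm:Elevations}]
Let $H = f_*(\pi_1Y)$, let $\wt Y \to Y$ be the cover corresponding to $\ker f_*$, and let $\wt f \from \wt Y \to \H^3$ be an $H$-equivariant lift of $f$. Define
\[
E = \{ \gamma \in \Gamma \setminus H \mid \gamma \wt f(\wt Y) \cap \wt f(\wt Y) \neq \emptyset \}.
\]
Since $H$ acts cocompactly on $\wt Y$ and $\Gamma$ acts properly on $\H^3$, the set $E$ is a finite union of double cosets $H\gamma H$.

For a subgroup $L \leq \Gamma$, the elevations of $f$ to $\H^3/L$ can be identified with the maps $\wt Y/(H \cap L') \to \H^3/L'$, where $L'$ ranges over the conjugates of $L$. As $\Gamma$ acts freely, such a map is injective if and only if $\wt f$ is injective and $L' \cap E = \emptyset$. So the hypothesis says that $\wt f$ is injective and $K \cap E^\Gamma = \emptyset$. By Theorem~\ref{Thm:Main} and the observation above, there is a finite-index subgroup $K' \geq K$ with $K' \cap E^\Gamma = \emptyset$. Every elevation of $f$ to $M' = \H^3/K'$ is then injective and has compact domain, hence is an embedding.
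\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Special}]
A cube complex is special if its hyperplanes are two-sided and do not self-intersect, directly self-osculate, or inter-osculate \cite{HW}. These conditions pass to covers, which proves one direction. For the other, note that $G = \pi_1X$ satisfies the hypotheses of Theorem~\ref{Thm:General}, by Agol's theorem.

For oriented edges $e, f$ of $\wt X$, let $G(e,f)$ be the set of $g \in G$ such that $ge$ and $f$ cross the same hyperplane in the same direction. This set is either empty or a coset of the stabilizer of a co-oriented hyperplane, which is quasiconvex. Write $G^\pm(e,f) = G(e,f) \cup G(e,\bar f)$, where $\bar f$ is the reverse of $f$. A \emph{corner} is a pair of distinct oriented edges with the same initial vertex. Call it \emph{filled} if the edges span a square, and \emph{open} otherwise.

For a subgroup $L \leq G$, the four pathologies occur in $\wt X/L$ as follows:
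\begin{enumerate}[\:\:$(1)$]
\item a one-sided hyperplane, when $L$ meets $G(e,\bar e)$ for some edge $e$;
\item a self-intersection, when $L$ meets $G^\pm(e,f)$ for a filled corner $(e,f)$;
\item a direct self-osculation, when $L$ meets $G(e,f)$ for an open corner $(e,f)$;
\item\label{Itm:Inter} two hyperplanes that both cross and osculate, when $L$ meets the product $G^\pm(e',e)\,G^\pm(f,f')$ for a filled corner $(e,f)$ and an open corner $(e',f')$.
\end{enumerate}
Only \eqref{Itm:Inter} needs comment. If the hyperplanes crossing at $(e,f)$ osculate at $(e',f')$ in the quotient, then $L$ meets both factors, and so meets their product. Conversely, suppose that $ab \in L$, where $a \in G^\pm(e',e)$ and $b \in G^\pm(f,f')$. Then the edges of the open corner $(ae',af')$ are dual to the same hyperplanes as $e$ and $abf$, which gives an osculation in the quotient.

There are finitely many $G$-orbits of edges and corners. Translating $(e',f')$ does not change the product in \eqref{Itm:Inter}, and translating $e$ or $(e,f)$ conjugates each set in the list. Thus there are finitely many quasiconvex coset products $A_1, \ldots, A_r$ such that $\wt X/L$ is special if and only if $L$ is disjoint from every $A_i^G$. If $K$ has this property, then Theorem~\ref{Thm:General} and the observation above give a finite-index subgroup $K' \geq K$ that has it as well.
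\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves, and J. Manning, Doc. Math. 18 (2013).

\bibitem{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{CZ} S. C. Chagas and P. A. Zalesskii, \emph{Hyperbolic $3$-manifold groups are subgroup into conjugacy separable}, Comm. Algebra.

\bibitem{CDW} E. Chesebro, J. DeBlois, and H. Wilton, \emph{Some virtually special hyperbolic $3$-manifold groups}, Comment. Math. Helv. 87 (2012).

\bibitem{CK} T. Coulbois and A. Kh\'elif, \emph{Equations in free groups are not finitely approximable}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{DGO} F. Dahmani, V. Guirardel, and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

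\bibitem{FHH1} D. Futer, E. Hamilton, and N. R. Hoffman, \emph{Infinitely many virtual geometric triangulations}, J. Topol. 15 (2022).

\bibitem{FHH2} D. Futer, E. Hamilton, and N. R. Hoffman, \emph{Conjugacy distinguished cosets in hyperbolic $3$-manifold groups}, arXiv:2606.25289 (2026).

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem{HWZ} E. Hamilton, H. Wilton, and P. A. Zalesskii, \emph{Separability of double cosets and conjugacy classes in $3$-manifold groups}, J. Lond. Math. Soc. 87 (2013).

\bibitem{Hruska} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

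\bibitem{LZ} S. K. Lando and A. K. Zvonkin, \emph{Graphs on surfaces and their applications}, with an appendix by D. Zagier, Springer, 2004.

\bibitem{Min06} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem{Min12} A. Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. 6 (2012).

\bibitem{MM} A. Minasyan and L. Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. 25 (2025); arXiv:2207.03362.

\bibitem{Osin1} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Osin2} D. V. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{RZ} L. Ribes and P. A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993).

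\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

\bibitem{WZ} H. Wilton and P. Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017).

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
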